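\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\bo}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\pb}{{\bar p}}

\title[Affine trace inequality by slicing]{A short proof of the sharp affine Sobolev trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35, Secondary 26D10, 52A40}
\keywords{Affine Sobolev inequalities, Sobolev trace inequality, Riesz rearrangement inequality}

\begin{document}

\begin{abstract}
We give a short proof of the sharp affine $L^p$ Sobolev trace inequality of De N\'apoli, Haddad, Jim\'enez and Montenegro for all $1<p<n$, and of their description of all extremal functions for $p=2$. The boundary norm is written as an integral over the hyperplanes parallel to the boundary. Each hyperplane is then treated with Riesz's rearrangement inequality and a change of variables on the half-line. The proof uses neither a known sharp trace inequality nor the $L_p$ Busemann--Petty centroid inequality.
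\end{abstract}

\maketitle

\section{Introduction and statements}

Write the points of the half-space $\R^n_+=(0,\infty)\times\R^{n-1}$ as $(t,x)$. For $n\geq3$, Escobar \cite{Es} and Beckner \cite{Be} proved the sharp trace inequality
\begin{equation}\label{escobar}
\left(\int_{\R^{n-1}}|f(0,x)|^{\frac{2(n-1)}{n-2}}\,dx\right)^{\frac{n-2}{n-1}}\leq\mathcal K_n\int_{\R^n_+}|\nabla f|^2\,dx\,dt,
\end{equation}
where
\[
\mathcal K_n=\frac1{\sqrt\pi\,(n-2)}\left(\frac{\Gamma(n)}{(n-1)\Gamma\left(\frac{n-1}2\right)}\right)^{\frac1{n-1}},
\]
and they found its extremal functions. Nazaret \cite{Na} used mass transport to extend the inequality to $1<p<n$ and to arbitrary norms of the gradient. The equality cases of such extensions are treated in \cite{MN,Ng1,ZZZ}.

On the whole space, Zhang \cite{Z} and Lutwak, Yang and Zhang \cite{LYZ2} strengthened the Sobolev inequality by replacing the norm of the gradient with an affine invariant energy. De N\'apoli, Haddad, Jim\'enez and Montenegro \cite{DHJM} did the same for the trace inequality. They apply Nazaret's theorem with a norm built from $f$ and estimate the resulting constant by the $L_p$ Busemann--Petty centroid inequality \cite{LYZ1}. For the equality cases they also need Escobar's classification. Nguyen \cite{Ng1} obtained more general inequalities, again from mass transport and the centroid inequality. When $p=2$ there is a shortcut: a linear change of variables turns the affine energy into a Dirichlet integral, see Schindler and Tintarev \cite{ST} and, for the half-space, \cite{Ng2,DHY}. This shortcut leaves the work to the Escobar--Beckner theorem and does not apply to other values of $p$.

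Here we prove the theorems of \cite{DHJM} directly. Apart from basic facts on rearrangements, Sobolev spaces and harmonic functions, we quote only Riesz's rearrangement inequality for three sets.

We first fix notation. Let $n\geq2$ and $1<p<n$, and put
\[
m=n-1,\qquad q=\frac p{p-1},\qquad p^*=\frac{np}{n-p},\qquad \pb=\frac{mp}{n-p}.
\]
The norm of $L^p(\R^n_+)$ is $\|\cdot\|_p$. The gradient in $x$ is $\tilde\nabla f$, and $\nabla_\xi f=\tilde\nabla f\cdot\xi$ for $\xi\in\R^m$. With $\omega_s=\pi^{s/2}/\Gamma(\frac s2+1)$, the affine energy is
\[
\E_p(f)=c_{m,p}\left(\int_{\s^{m-1}}\|\nabla_\xi f\|_p^{-m}\,d\xi\right)^{-\frac1m},\qquad
c_{m,p}=(m\omega_m)^{\frac1m}\left(\frac{m\omega_m\omega_{p-1}}{2\omega_{m+p-2}}\right)^{\frac1p},
\]
and $\E_p(0)=0$. Since the extremal functions do not have compact support, we work in
\[
\dot W^{1,p}(\R^n_+)=\{f\in L^{p^*}(\R^n_+):\ \nabla f\in L^p(\R^n_+)\}.
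\]

\begin{theorem}\label{thm2}
Let $n\geq3$. Every $f\in\dot W^{1,2}(\R^n_+)$ satisfies
\begin{equation}\label{ineq2}
\left(\int_{\R^{n-1}}|f(0,x)|^{\frac{2(n-1)}{n-2}}\,dx\right)^{\frac{n-2}{n-1}}\leq2\mathcal K_n\,\E_2(f)\,\|\partial_tf\|_2.
\end{equation}
A nonzero $f$ gives equality if and only if
\[
f(t,x)=\pm\left((\lambda t+\delta)^2+|B(x-x_0)|^2\right)^{-\frac{n-2}2}
\]
with $\lambda,\delta>0$, $x_0\in\R^{n-1}$ and $B\in\gl_{n-1}$.
\end{theorem}

The inequality \eqref{ineq2} is the case $p=2$ of the next result.

\begin{theorem}\label{thmp}
Let $1<p<n$. Every $f\in\dot W^{1,p}(\R^n_+)$ satisfies
\begin{equation}\label{ineqp}
\left(\int_{\R^{n-1}}|f(0,x)|^{\frac{p(n-1)}{n-p}}\,dx\right)^{\frac{n-p}{n-1}}\leq p\,\mathcal A_{n,p}\,\E_p(f)^{p-1}\,\|\partial_tf\|_p,
\end{equation}
where
\[
\mathcal A_{n,p}=\pi^{-\frac{p-1}2}\left(\frac{(p-1)^{\frac{p-1}p}}{n-p}\right)^{p-1}\left(\frac{\Gamma(n)\Gamma\left(\frac{n+1}2\right)}{(n-1)\Gamma\left(\frac{n-1}p\right)\Gamma\left(\frac{n(p-1)+1}p\right)}\right)^{\frac{p-1}{n-1}}.
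\]
The constant is sharp, also among smooth functions with compact support in $\R^n$. Equality holds for
\begin{equation}\label{extremals}
f(t,x)=\pm\left((\lambda t+\delta)^q+|B(x-x_0)|^q\right)^{-\frac{n-p}p}
\end{equation}
with $\lambda,\delta>0$, $x_0\in\R^{n-1}$ and $B\in\gl_{n-1}$.
\end{theorem}

Formula \eqref{extremals} corrects a misprint in the first arXiv version of \cite{DHJM}, as explained in Section \ref{sec:end}.

The proof is built on the mass of a slice, $M(t)=\int|f(t,x)|^\pb dx$, and on the function $\Psi=M(t)^{-1/m}|f|^{n/(n-p)}$. By the fundamental theorem of calculus and H\"older's inequality, the left-hand side of \eqref{ineqp} is at most $p\|\Psi\|_p^{p-1}\|\partial_tf\|_p$. It remains to bound $\|\Psi\|_p$ by $\E_p(f)$. This can be done one slice at a time, with no boundary in sight. Moreover, equality in H\"older's inequality separates the variables $t$ and $x$, which makes the classification in Theorem \ref{thm2} elementary.

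We have not found this reduction in the literature. The two lemmas used on the slices are known in substance. Lemma \ref{lem:riesz} is a form of the affine P\'olya--Szeg\H o principle \cite{LYZ2,CLYZ}. The idea of deriving affine inequalities from Riesz's inequality is due to Schmuckenschl\"ager \cite{Sc} and to Haddad and Ludwig \cite{HL1,HL2}, who pass through fractional energies. We use difference quotients instead, in the manner of Almgren and Lieb \cite{AL}. Lemma \ref{lem:radial} is the radial case of a Gagliardo--Nirenberg inequality of Del Pino and Dolbeault \cite{DD1,DD2}. Its proof is a one-variable version of the transport argument of Cordero-Erausquin, Nazaret and Villani \cite{CNV}, see also \cite{BCFGG}. A passage in the opposite direction, from a Sobolev inequality in higher dimension to Gagliardo--Nirenberg inequalities, is due to Bakry, see \cite{BGL}.

Section \ref{sec:pre} collects standard facts, and Section \ref{sec:lem} proves the two lemmas. Theorems \ref{thmp} and \ref{thm2} are proved in Sections \ref{sec:proofp} and \ref{sec:proof2}. Section \ref{sec:end} comments on the extremal functions for $p\neq2$, and the appendix evaluates the two integrals that give the constants.

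\section{Preliminaries on rearrangements and slices}\label{sec:pre}

For $E\subset\R^m$ of finite measure, $E^\star$ is the open centered ball of the same volume. Riesz's inequality \cite[Theorem 3.7]{LL} says that measurable sets $E,F,L\subset\R^m$ of finite measure satisfy
\begin{equation}\label{riesz}
\int_L\vol\big(E\cap(F-\xi)\big)\,d\xi\leq\int_{L^\star}\vol\big(E^\star\cap(F^\star-\xi)\big)\,d\xi.
\end{equation}

If $g\geq0$ is continuous with compact support, its rearrangement $g^\star$ is the radial nonincreasing function with $\{g^\star>s\}=\{g>s\}^\star$ for $s\geq0$. It has the same Lebesgue norms as $g$. If $g$ is $\Lambda$-Lipschitz, then so is $g^\star$. Indeed, for $0\leq s'<s<\max g$, the set $\{g>s'\}$ contains the $(s-s')/\Lambda$-neighborhood of $\{g>s\}$. By the Brunn--Minkowski inequality, the radii of the two rearranged sets therefore differ by at least $(s-s')/\Lambda$.

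We give $\dot W^{1,p}(\R^n_+)$ the norm $\|f\|_{p^*}+\|\nabla f\|_p$. Restrictions of functions in $C_c^\infty(\R^n)$ are dense, as one sees by reflecting, cutting off and mollifying. We shall often use the relations
\[
(\pb-1)q=p^*=\pb+\frac\pb m,\qquad \frac p\pb=\frac{n-p}m=1-\frac{p-1}m.
\]
For smooth $f$ with compact support and $t\geq0$,
\begin{equation}\label{mass}
M(t):=\int_{\R^m}|f(t,x)|^\pb\,dx=-\pb\int_t^\infty\!\!\int_{\R^m}|f|^{\pb-1}\sgn(f)\,\partial_tf\,dx\,d\tau.
\end{equation}
By H\"older's inequality, this is at most $\pb\|f\|_{p^*}^{\pb-1}\|\partial_tf\|_p$. Hence each slice $f(t,\cdot)\in L^\pb(\R^m)$, including the trace at $t=0$, is defined for all $f\in\dot W^{1,p}(\R^n_+)$ and depends continuously on $f$, and \eqref{mass} persists. In particular, $M$ is bounded, absolutely continuous, and tends to $0$ at infinity.

Let $f\neq0$. A nonzero function in $L^{p^*}(\R^n_+)$ cannot be constant in any direction, so $\|\partial_tf\|_p>0$ and $\xi\mapsto\|\nabla_\xi f\|_p$ is a norm on $\R^m$. It follows that $\E_p$ is continuous at $f$. Let $L_f$ be the unit ball of this norm, and let $\rho_f$ be the radius of $L_f^\star$. Denote by $\sigma$ the mean value of $|\xi_1|^p$ on $\s^{m-1}$. Then $c_{m,p}=(m\omega_m)^{1/m}\sigma^{-1/p}$ (see the appendix), and polar coordinates give
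\begin{equation}\label{energy}
\E_p(f)^p=\frac1{\sigma\rho_f^p},\qquad \int_{L_f}\|\nabla_\xi f\|_p^p\,d\xi=\frac m{m+p}\vol(L_f).
\end{equation}
The mean value of $\|\nabla_\xi f\|_p^p$ on the sphere is $\sigma\|\tilde\nabla f\|_p^p$. Comparing the power means of orders $-m$ and $p$, we get
\begin{equation}\label{jensen}
\E_p(f)\leq\|\tilde\nabla f\|_p,\quad\text{with equality if $\|\nabla_\xi f\|_p$ is constant on $\s^{m-1}$.}
\end{equation}

Finally, let $\lambda>0$, $B\in\gl_m$ and $x_0\in\R^m$, and consider the substitution
\begin{equation}\label{change}
f(t,x)\longmapsto f(\lambda t,B(x-x_0)).
\end{equation}
It turns $L_f$ into $(\lambda|\det B|)^{1/p}B^{-1}L_f$ and multiplies $\|\partial_tf\|_p$ by $\lambda^{1/q}|\det B|^{-1/p}$. So it multiplies both sides of \eqref{ineqp} by $|\det B|^{-(n-p)/m}$.

\section{Fundamental lemmas}\label{sec:lem}

Both lemmas concern functions on $\R^m$, which will be the slices of $|f|$.

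\begin{lemma}\label{lem:riesz}
Let $g\geq0$ be a Lipschitz function with compact support on $\R^m$. Let $L\subset\R^m$ be a convex body and $\rho$ the radius of $L^\star$. Then
\[
\sigma\rho^p\int_{\R^m}|\nabla g^\star|^p\,dx\leq\frac{m+p}{m\vol(L)}\int_L\int_{\R^m}|\nabla g\cdot\xi|^p\,dx\,d\xi.
\]
\end{lemma}

\begin{proof}
For $a,b\geq0$, direct integration gives
\[
|a-b|^p=a^p+b^p-p(p-1)\int_0^a\!\!\int_0^b|s-s'|^{p-2}\,ds'\,ds.
\]
Hence, with $E_s=\{g>s\}$,
\begin{multline*}
\int_{\R^m}|g(x+\xi)-g(x)|^p\,dx\\
=2\int_{\R^m}g^p\,dx-p(p-1)\int_0^\infty\!\!\int_0^\infty|s-s'|^{p-2}\vol\big(E_s\cap(E_{s'}-\xi)\big)\,ds'\,ds,
\end{multline*}
and the same formula holds for $g^\star$ and $E_s^\star$. Integrating over $\xi\in\varepsilon L$ and applying \eqref{riesz}, we obtain
\[
\int_{L^\star}\int_{\R^m}|g^\star(x+\varepsilon\xi)-g^\star(x)|^p\,dx\,d\xi\leq\int_L\int_{\R^m}|g(x+\varepsilon\xi)-g(x)|^p\,dx\,d\xi.
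\]
Divide by $\varepsilon^p$ and let $\varepsilon\to0$. Both functions are Lipschitz with compact support, so dominated convergence gives
\[
\int_{L^\star}\int_{\R^m}|\nabla g^\star\cdot\xi|^p\,dx\,d\xi\leq\int_L\int_{\R^m}|\nabla g\cdot\xi|^p\,dx\,d\xi.
\]
To conclude, note that $\int_{L^\star}|z\cdot\xi|^p\,d\xi=\frac m{m+p}\vol(L)\,\sigma\rho^p|z|^p$ for $z\in\R^m$.
\end{proof}

The sharp constant comes from the second lemma. Put
\[
I=\int_{\R^m}(1+|x|^q)^{-m}\,dx,\qquad \beta=\frac{(p-1)^{p-1}}{(n-p)^p},\qquad \kappa=\beta^{\frac1p}I^{-\frac1m}.
\]
The value of $I$ is a beta integral, and $\kappa^{p-1}=\mathcal A_{n,p}$ (see the appendix).

\begin{lemma}\label{lem:radial}
Let $g\geq0$ be a nonzero, radial, nonincreasing Lipschitz function with compact support on $\R^m$. Then
\begin{equation}\label{gn}
\left(\int_{\R^m}g^\pb\,dx\right)^{-\frac pm}\int_{\R^m}g^{p^*}dx\leq\kappa^p\int_{\R^m}|\nabla g|^p\,dx.
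\end{equation}
The two sides are equal for $g=(s^q+|x|^q)^{-(n-p)/p}$, $s>0$.
\end{lemma}

\begin{proof}
Write $g=g(r)$ with $r=|x|$, and assume first that $\int_{\R^m}g^\pb<I$. Define $T(r)$ by
\[
\int_0^{T(r)}(1+u^q)^{-m}u^{m-1}\,du=\int_0^rg(u)^\pb u^{m-1}\,du.
\]
Then $T$ is positive, nondecreasing, bounded and $C^1$ on $(0,\infty)$, and $T(0^+)=0$. Differentiating and using the arithmetic--geometric mean inequality, we find
\[
g^{\pb/m}(1+T^q)=\left(T'\,(T/r)^{m-1}\right)^{\frac1m}\leq\frac{T'+(m-1)T/r}m=\frac{(r^{m-1}T)'}{m\,r^{m-1}}.
\]
Multiply by $g^\pb r^{m-1}$ and integrate by parts. The boundary terms vanish, so
\begin{align*}
\int_0^\infty g^{p^*}(1+T^q)\,r^{m-1}dr&\leq\frac p{n-p}\int_0^\infty g^{\pb-1}T\,|g'|\,r^{m-1}dr\\
&\leq\int_0^\infty\left(g^{p^*}T^q+\beta|g'|^p\right)r^{m-1}dr.
\end{align*}
The last step is Young's inequality $ab\leq a^q+(p-1)^{p-1}(b/p)^p$, with $a=g^{\pb-1}T$ and $b=p|g'|/(n-p)$. The terms containing $T$ cancel, leaving $\int_{\R^m}g^{p^*}\leq\beta\int_{\R^m}|\nabla g|^p$. For general $g$, apply this to $cg$ and let $c^\pb\int_{\R^m}g^\pb$ increase to $I$. Since $p^*-p=\pb p/m$, the result is \eqref{gn}.

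For the last assertion we may take $s=1$, because \eqref{gn} is invariant under dilations and under multiplication by constants. With $w=1+|x|^q$ we have
\[
\int_{\R^m}g^\pb=I,\qquad g^{p^*}=w^{-n},\qquad \beta|\nabla g|^p=(q-1)|x|^qw^{-n}.
\]
Thus $m(g^{p^*}-\beta|\nabla g|^p)=\operatorname{div}(xw^{-m})$. This has integral zero, since $|x|^mw^{-m}\to0$ at infinity.
\end{proof}

\section{Proof of Theorem \ref{thmp}}\label{sec:proofp}

Let $f\neq0$, let $M$ be as in \eqref{mass}, and set
\[
\Psi(t,x)=M(t)^{-\frac1m}|f(t,x)|^{\frac n{n-p}},
\]
with $\Psi(t,\cdot)=0$ when $M(t)=0$. We first show that
\begin{equation}\label{psi}
\|\Psi\|_p\leq\kappa\,\E_p(f).
\end{equation}

Suppose that $f$ is smooth with compact support. Fix $t$ with $M(t)>0$ and let $g=|f(t,\cdot)|$. Then $\int\Psi(t,x)^pdx$ is the left-hand side of \eqref{gn} for $g^\star$. Lemma \ref{lem:radial}, followed by Lemma \ref{lem:riesz} with $L=L_f$, gives
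\[
\int_{\R^m}\Psi(t,x)^p\,dx\leq\frac{\kappa^p}{\sigma\rho_f^p}\cdot\frac{m+p}{m\vol(L_f)}\int_{L_f}\int_{\R^m}|\nabla_\xi f(t,x)|^p\,dx\,d\xi.
\]
The body $L_f$ does not depend on $t$. Integrating in $t$ and using \eqref{energy}, we get \eqref{psi}. For general $f$, take smooth compactly supported $f_k\to f$ in $\dot W^{1,p}(\R^n_+)$ and almost everywhere. The masses of the slices converge for every $t$, and $\E_p(f_k)\to\E_p(f)$. So \eqref{psi} follows from Fatou's lemma.

Next, for $\varepsilon>0$, integrate the derivative of $(M+\varepsilon)^{p/\pb}$ over $(0,\infty)$. By \eqref{mass},
\[
(M(0)+\varepsilon)^{\frac p\pb}-\varepsilon^{\frac p\pb}=-p\int_{\R^n_+}(M(t)+\varepsilon)^{-\frac{p-1}m}|f|^{\pb-1}\sgn(f)\,\partial_tf\,dx\,dt.
\]
The integrand is dominated by $\Psi^{p-1}|\partial_tf|$, which is integrable by \eqref{psi}. Letting $\varepsilon\to0$ and applying H\"older's inequality and \eqref{psi}, we arrive at
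\begin{equation}\label{chain}
\begin{aligned}
M(0)^{\frac{n-p}{n-1}}&=-p\int_{\R^n_+}\Psi^{p-1}\sgn(f)\,\partial_tf\,dx\,dt\\
&\leq p\,\|\Psi\|_p^{p-1}\|\partial_tf\|_p\ \leq\ p\,\kappa^{p-1}\E_p(f)^{p-1}\|\partial_tf\|_p.
\end{aligned}
\end{equation}
This is \eqref{ineqp}.

It remains to check equality for \eqref{extremals}. By \eqref{change}, it suffices to consider
\[
f=(s^q+|x|^q)^{-\frac{n-p}p},\qquad s=t+\delta.
\]
At infinity $f$ decays with the power $(n-p)/(p-1)$ and $\nabla f$ with the power $(n-1)/(p-1)$, so $f\in\dot W^{1,p}(\R^n_+)$. Each slice gives equality in \eqref{gn}, and $f$ is radial in $x$. Hence $\|\Psi\|_p=\kappa\|\tilde\nabla f\|_p=\kappa\,\E_p(f)$ by \eqref{jensen}. Furthermore $M(t)=Is^{m(1-q)}$, so $\Psi$ and $-\partial_tf$ are both positive constant multiples of $s^{q-1}(s^q+|x|^q)^{-n/p}$. Thus both inequalities in \eqref{chain} are equalities. By density, the constant is also sharp among smooth functions with compact support. \qed

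\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

Since $\mathcal A_{n,2}=\mathcal K_n$, Theorem \ref{thmp} gives \eqref{ineq2} and shows that the listed functions are extremal. Together with \eqref{jensen} and $2ab\leq a^2+b^2$, it also proves \eqref{escobar}. Conversely, let $f\neq0$ give equality in \eqref{ineq2}.

\medskip
\noindent\emph{Step 1: reduction to a positive harmonic function.}
We normalize as in \cite{ST}. The quadratic form $\xi\mapsto\|\nabla_\xi f\|_2^2$ is positive definite. After a substitution \eqref{change}, we may therefore assume that it is constant on the sphere and that $\|\partial_tf\|_2=\|\tilde\nabla f\|_2$. By \eqref{jensen}, $f$ then gives equality in \eqref{escobar}, and hence so does $|f|$. Adding a test function supported in the open half-space does not change the trace, so by \eqref{escobar} it cannot lower the Dirichlet integral of $f$ or of $|f|$. Thus both functions are harmonic. The maximum principle gives $|f|>0$, and we may assume $f>0$.

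\medskip
\noindent\emph{Step 2: separation of variables.}
Equality in H\"older's inequality in \eqref{chain} means that $-\partial_tf$ is a positive constant multiple of $\Psi=M^{-1/m}f^{n/(n-2)}$. For the smooth positive function $v=f^{-2/(n-2)}$, this reads $\partial_tv=c\,M(t)^{-1/m}$ with $c>0$. Therefore
\begin{equation}\label{sep}
v(t,x)=A(t)+W(x),\qquad A'=c\,M^{-\frac1m},\qquad M(t)=\int_{\R^m}(A(t)+W)^{-m}dx,
\end{equation}
with $A$ and $W$ smooth. Since $M$ is bounded, $A(t)\to\infty$ as $t\to\infty$.

\medskip
\noindent\emph{Step 3: $W$ is quadratic.}
We work with the equation for $v$, as in the Obata-type argument of \cite{Es}. The equation $\Delta f=0$ is equivalent to $\Delta v=\frac n2|\nabla v|^2/v$, that is,
\begin{equation}\label{pde}
A''+\Delta W=\frac n2\cdot\frac{(A')^2+|\nabla W|^2}{A+W}.
\end{equation}
Differentiation in $x$ gives
\[
\nabla\Delta W=\frac n2\left(\frac{\nabla|\nabla W|^2}v-\frac{(A')^2+|\nabla W|^2}{v^2}\,\nabla W\right).
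\]
Fix $x$ and let $t\to\infty$. Then $v\to\infty$. Also $A'/v\to0$, by the gradient estimate $|\nabla f|\leq nf/t$ for positive harmonic functions on $\R^n_+$. So the right-hand side tends to zero, and $\Delta W$ is constant.

Now \eqref{pde} at $t=1$ shows that $|\nabla W|^2=aW+b$ for some constants $a$ and $b$. Apply the Laplacian twice. Since all derivatives of $W$ are harmonic, we get
\[
4\sum_{i,j,k}(\partial_{ijk}W)^2=\Delta^2|\nabla W|^2=a\,\Delta^2W=0.
\]
Hence $W$ is a polynomial of degree at most two.

\medskip
\noindent\emph{Step 4: conclusion.}
The polynomial $W$ is bounded below. It is not constant in any direction, because $M(1)<\infty$. After moving its minimum value into $A$, we thus have $W=|B(x-x_0)|^2$ with $B\in\gl_m$, and $A>0$. By \eqref{sep}, $M$ is a constant multiple of $A^{-m/2}$, and so $A'=2\lambda\sqrt A$ for some $\lambda>0$. Hence $\sqrt A=\lambda t+\delta$, where $\delta>0$ because $M$ is bounded. This is the form stated in the theorem, and it is preserved when the substitution of Step 1 is undone. \qed

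\section{Further comments}\label{sec:end}

In the first arXiv version of \cite{DHJM}, the extremal functions of Theorem \ref{thmp} are printed as
\[
\pm\left((\lambda t+\delta)^p+|B(x-x_0)|^p\right)^{-\frac{n-p}{p(p-1)}}.
\]
For $p=2$ this agrees with \eqref{extremals}, but for $p\neq2$ these functions are not extremal. Indeed, equality in \eqref{chain} forces $\partial_t\big(|f|^{-p/(n-p)}\big)$ to be independent of $x$, and this fails for $\left((\lambda t+\delta)^p+|B(x-x_0)|^p\right)^{1/(p-1)}$ unless $p=2$. The argument of \cite{DHJM} itself leads to Nazaret's extremals for the norm $(|t|^q+|x|^q)^{1/q}$, whose images under \eqref{change} are the functions \eqref{extremals}.

As in \cite{DHJM}, we classify the extremal functions only for $p=2$. For other exponents we refer to \cite{Ng1}.

\section{Appendix}

We evaluate $\sigma$ and $I$. Computing $\int_{\R^m}|x_1|^pe^{-|x|^2}dx$ in Cartesian and in polar coordinates gives
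\[
m\omega_m\sigma=\int_{\s^{m-1}}|\xi_1|^p\,d\xi=\frac{2\pi^{\frac{m-1}2}\Gamma\left(\frac{p+1}2\right)}{\Gamma\left(\frac{m+p}2\right)}=\frac{2\omega_{m+p-2}}{\omega_{p-1}}.
\]
Therefore $c_{m,p}=(m\omega_m)^{1/m}\sigma^{-1/p}$. Next, the substitution $u=r^q$ gives
\[
I=\frac{m\omega_m}q\int_0^\infty\frac{u^{\frac mq-1}}{(1+u)^m}\,du
=\omega_m\frac{\Gamma\left(\frac mq+1\right)\Gamma\left(\frac mp\right)}{\Gamma(m)}
=\pi^{\frac{n-1}2}\,\frac{(n-1)\Gamma\left(\frac{n-1}p\right)\Gamma\left(\frac{n(p-1)+1}p\right)}{\Gamma(n)\Gamma\left(\frac{n+1}2\right)}.
\]
Consequently,
\[
\kappa^{p-1}=\left(\frac{(p-1)^{\frac{p-1}p}}{n-p}\right)^{p-1}I^{-\frac{p-1}{n-1}}=\mathcal A_{n,p}.
\]

\end{document}
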